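\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\owedge}{\mathbin{\ooalign{$\bigcirc$\cr\hidewidth$\wedge$\hidewidth\cr}}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\pf}{\noindent{\bf Proof}.\ \ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Positive isotropic curvature in dimension $n\geq 12$: classification without canonical neighborhoods}
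\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Huang: a compact manifold of dimension $n\geq 12$ with positive isotropic curvature is a connected sum of spherical space forms and compact quotients of the round cylinder. Starting from Brendle's pinching theorem, we run Ricci flow on orbifolds and cut necks of one fixed radius and precision. A pointwise cylindrical estimate and a weighted entropy replace the theory of $\kappa$-solutions, canonical neighborhoods, standard solutions and reduced volume.
\end{abstract}

\section{Introduction}

Following Micallef and Moore \cite{MM}, one says that a Riemannian manifold has positive isotropic curvature (PIC) when
\[
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}>0
\]
on every orthonormal four-frame. Hamilton \cite{H97} introduced Ricci flow with surgery to study this condition in dimension four. That case was completed by Chen--Zhu \cite{CZ} and Chen--Tang--Zhu \cite{CTZ}, using Perelman's methods \cite{P1,P2}. For $n\geq12$, Brendle \cite{B19} proved the pinching estimates and classified the compact PIC manifolds without nontrivial incompressible $(n-1)$-dimensional space forms. Huang \cite{Hu19} removed this hypothesis, and in \cite{Hu23} sharpened the conclusion to the following form.

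\begin{thm}\label{main}
A compact connected PIC manifold $(M,g_0)$ of dimension $n\geq12$ is diffeomorphic to a connected sum of finitely many manifolds, each of which is a spherical space form or a compact quotient of the round cylinder $\Sp^{n-1}\times\RR$ by a discrete group of isometries acting freely.
\end{thm}

Such a quotient $(\Sp^{n-1}\times\RR)/G$ has PIC. It is an orbifiber bundle, with generic fiber a space form $\Sp^{n-1}/\Gamma$, over $\RR/G$, which is the circle or the interval with two $\mathbb Z_2$-points. So Theorem \ref{main} contains Theorem 1.1 of \cite{Hu19}.

The proofs in \cite{Hu19,Hu23} carry Perelman's construction, in the form of \cite{B19}, over to orbifolds. This requires the structure of ancient $\kappa$-solutions and standard solutions, persistence of caps, reduced volume across surgeries, the canonical neighborhood theorem, the gluing of necks, and an analysis of each type of cap. None of these appears below. We use no result of \cite{Hu19,Hu23}, and from \cite{B19} only the pinching theorem. The proof has three parts.

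\begin{enumerate}
\item Brendle's pinching sets can be shrunk so that, in any blow-up limit, a curvature tensor with a Ricci-flat direction is that of a round cylinder (Proposition \ref{pinch}). Hence a limit containing a line is a neck.
\item After a bounded weight is added to Perelman's entropy, surgery no longer harms it (Proposition \ref{noncollapse}). This gives noncollapsing with no a priori assumption on the regions of high curvature.
\item A minimizing geodesic from high to low curvature passes through a neck (Proposition \ref{neck}). A component with no region of low curvature is cut into pieces of bounded size, which the sphere theorem identifies (Proposition \ref{thin}).
\end{enumerate}

The estimates in the first two parts appear to be new, but several ideas are borrowed. The conformal surgery is Hamilton's \cite{H97}. The use of orbifolds and the final regrouping of the pieces follow \cite{CTZ,Hu19}, and the use of isotopies of discs follows \cite{Hu23}. Cylindrical estimates, and the detection of necks by lines, are known from mean curvature flow \cite{HS,HK}. Zhang \cite{Z} derived noncollapsing with surgery from the entropy, assuming canonical neighborhoods, and Li \cite{Li} added multiples of the scalar curvature to Perelman's energy. Lemma \ref{bound} is Perelman's argument in \cite[11.6]{P1}.

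The hypothesis $n\geq12$ enters only through Theorem \ref{B19}; everything else holds for $n\geq5$. For pinching cones in lower dimensions see \cite{Ch,Cho,BT}.

\medskip
\noindent{\bf Conventions}. All orbifolds are effective and have isolated singularities. The letter $\Gamma$ denotes a finite subgroup of $O(n)$ acting freely on $\Sp^{n-1}$. To \emph{cut} along an embedded $\Sp^{n-1}/\Gamma\times[-1,1]$ is to remove its interior and attach a copy of $D^n/\Gamma$ at each end, using the given parametrization. A compact orbifold is \emph{standard} if finitely many cuts turn it into a disjoint union of spherical orbifolds $\Sp^n/G$. Thus, after cutting a nonstandard orbifold, some component is nonstandard.

We use the orbifold versions of the basic tools, for which see \cite[\S\S2--5]{KL} and \cite{Lu}. These are short-time existence, maximum principles, Shi's estimates, entropy monotonicity and no local collapsing for smooth flows, the comparison, splitting and soul theorems, and smooth compactness under local bounds on curvature, its derivatives and volume. A complete orbifold locally isometric to a round sphere or cylinder is a quotient of it \cite[Theorem 13.3.10]{R}. The constants $C,c>0$ may change from line to line and may depend on $(M,g_0)$.

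Section 2 treats pinching and limits, Section 3 surgery and noncollapsing, and Section 4 the existence of necks. Theorem \ref{main} is proved in Section 5. The appendix contains a lemma on finite groups.

\section{Curvature pinching and limit orbifolds}

Write $R$ for the scalar curvature and $I=\frac12\id\owedge\id$ for the curvature tensor of the unit sphere. The unit cylinder with axis $v$ has curvature tensor $Z_v=I-(v\otimes v)\owedge\id$. A tensor lies in $C_{\rm PIC1}$, respectively $C_{\rm PIC2}$, if its product with $\RR$, respectively $\RR^2$, lies in the cone $C_{\rm PIC}$ of nonnegative isotropic curvature. Tensors in $C_{\rm PIC2}$ have nonnegative sectional curvature, and $|\Rm|\leq C(n)R$ on $C_{\rm PIC}$ for $n\geq5$. ``The ODE'' is Hamilton's equation $\Rm'=Q(\Rm)$. We quote two theorems.

\begin{thm}[Brendle {\cite[Theorem 1.2]{B19}}]\label{B19}
Let $n\geq12$ and $T>0$, and let $\mathcal K$ be a compact subset of the interior of $C_{\rm PIC}$. There are $\theta>0$, an increasing concave function $f>0$ with $f(s)/s\to0$ as $s\to\infty$, and a continuous family $F_t$, $t\in[0,T]$, of closed convex $O(n)$-invariant sets, invariant under the ODE, such that $\mathcal K\subset F_0$ and every $\Rm\in F_t$ satisfies
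\begin{equation}\label{pin}
\Rm-\theta R\,\id\owedge\id\in C_{\rm PIC},\qquad \Rm+f(R)\,\id\owedge\id\in C_{\rm PIC2}.
\end{equation}
\end{thm}

\begin{thm}[Brendle \cite{B08}; see also {\cite[Chapter 8]{B10}}]\label{B08}
In dimension $k\geq4$, each compact subset of the interior of $C_{\rm PIC1}$ lies in a closed convex $O(k)$-invariant set $\cP$, invariant under the ODE, with the following property: for every $\delta<1$, the elements of $\cP$ that are not $\delta$-pinched form a bounded set.
\end{thm}

Scale $g_0$ so that $R\geq1$. Fix $t_*\in(0,1]$ such that the Ricci flow from $g_0$ is smooth on $[0,t_*]$.

\begin{prop}\label{pinch}
There are constants $\varepsilon_0(n),\lambda_0>0$ and closed convex $O(n)$-invariant sets $\cF_t$, $t\in[0,n]$, preserved by Ricci flow on compact orbifolds, such that the curvature of $g_0$ lies in $\cF_0$ and:

(i) every element of $\cF_t$ satisfies $R\geq1$ and \eqref{pin};

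(ii) for $t\geq t_*$ and $\lambda\geq\lambda_0$, the set $\cF_t$ contains $\lambda Z_v$, and contains $\lambda S$ whenever $|S-I|\leq\varepsilon_0$;

(iii) if $\Rm$ is a \emph{limit tensor}, that is, $\Rm=\lim\lambda_i^{-1}\Rm_i$ with $\Rm_i\in\cF_{t_i}$ and $\lambda_i\to\infty$, and if $\Ric(v,v)=0$ for a unit vector $v$, then $\Rm$ is a multiple of $Z_v$.
\end{prop}

By (i), a nonzero limit tensor is strictly PIC and lies in $C_{\rm PIC2}$.

\medskip
\pf Step 1. Apply Theorem \ref{B19} with $T=n$, letting $\mathcal K$ consist of the curvature tensors of $g_0$ and the tensors $\lambda Z_v$ with $1/(2n^2)\leq\lambda\leq1/t_*$. We claim that (ii) holds for $F_t$.

The ODE takes $\lambda Z_v$ to $\lambda(1-2(n-2)\lambda t)^{-1}Z_v$. Hence $\lambda Z_v\in F_t$ for all $\lambda\geq1$ and $t\geq t_*/2$. Let $A(s)$ solve the ODE with $A(0)=\frac12(Z_{e_1}+Z_{e_2})$. For diagonal tensors the ODE reads $K_{ij}'=2K_{ij}^2+2\sum_kK_{ik}K_{jk}$. The expression $K_{12}+K_{34}-K_{13}-K_{24}$ vanishes on conformally flat tensors, while along $A(s)$ its derivative at $0$ is $(n-2)/2$. So for some small $s_0>0$, both the Weyl part and the trace-free Ricci part of $A=A(s_0)$ are nonzero. These parts lie in inequivalent irreducible $O(n)$-modules. Therefore the convex hull of the orbit of $A$ contains a neighborhood of its barycenter, a positive multiple of $I$, in the hyperplane $R=R(A)$. The ODE takes $\lambda A(0)$ to $\lambda A$ in time $s_0/\lambda$. So $\lambda A\in F_t$ for $t\geq t_*$ and all large $\lambda$, and the claim follows. We decrease $\varepsilon_0$ so that $\Ric(S)\geq\id$ when $|S-I|\leq\varepsilon_0$.

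\smallskip
Step 2. Let $\Rm\in F_t$ have $R\geq1$, and let $v$ be a unit vector. Let $S_v$ be the restriction of $\Rm$ to $v^\perp$, and put
\[
m_v=\Ric(v,v)+2nf(R).
\]
Then $2f(R)\leq m_v\leq CR$. The tensor $\Rm+f(R)\id\owedge\id$ has nonnegative sectional curvature, and its Ricci curvature in the direction $v$ is at most $m_v$. Fixing its first and third arguments to be the same vector gives a nonnegative quadratic form. Cauchy--Schwarz for these forms, polarization and the Bianchi identity give, for indices orthogonal to $v$,
\begin{equation}\label{mixed}
|R_{vivj}|\leq Cm_v,\qquad |R_{vijk}|^2\leq CRm_v .
\end{equation}
Each term of $Q(\Rm)|_{v^\perp}-Q(S_v)$ is a product of two such components. Also $\Ric(v,v)'=2\sum R_{vivj}\Ric_{ij}$ and $R'=2|\Ric|^2$. So along the ODE
\begin{equation}\label{ode}
|S_v'-Q(S_v)|\leq CRm_v,\qquad m_v'\geq-CRm_v,\qquad R'\geq 2R^2/n .
\end{equation}

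If $m_v\leq c_0R$ with $c_0$ small, then \eqref{pin} and \eqref{mixed} show that the isotropic curvatures of $S_v\times\RR$ are at least $\theta R$. So $S_v/R$ lies in a fixed compact subset of the interior of $C_{\rm PIC1}$ in dimension $n-1$. Apply Theorem \ref{B08} to this set together with $I/((n-1)(n-2))$, obtaining $\cP$. By invariance, $\cP$ contains all larger multiples of $I$. If instead $m_v\geq c_0R$, then $\dist(S_v,R\cP)\leq CR\leq Cm_v$. Thus, for a large constant $K\geq1$, in both cases
\begin{equation}\label{start}
\dist(S_v,R\cP)\leq Km_v .
\end{equation}

Step 3. Let $L$ be large. Define $\cF_t$ as the set of $\Rm\in F_t$ with $R\geq1$ such that
\begin{equation}\label{cyl}
a^L\dist(S_v,aR\cP)\leq Km_v\quad\text{for all unit $v$ and all }a\in(0,1].
\end{equation}
The function $(S,s)\mapsto\dist(S,s\cP)$ is convex for $s>0$, and $m_v$ is concave. So $\cF_t$ is convex.

The left side of \eqref{cyl} is at most $CR$. Hence, after enlarging $K$, \eqref{cyl} holds for the curvature tensors of $g_0$ and for the tensors $\lambda S$ in (ii). For $\lambda Z_w$ we have $|S_v-\lambda I|\leq C\,\Ric(v,v)$ and $\lambda I\in aR\cP$, so \eqref{cyl} holds there too. This proves (i) and (ii).

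Next consider a solution of the ODE starting in $\cF_{t_0}$. Fix $v$ and $\lambda>0$, and put
\[
d=\dist(S_v,\lambda\cP),\qquad u=(\lambda/R)^Ld/m_v .
\]
While $R\geq\lambda$, the point of $\lambda\cP$ nearest to $S_v$ has norm at most $CR$. Since $\lambda\cP$ is invariant, \eqref{ode} gives $d'\leq CR(d+m_v)$ in the sense of forward difference quotients. Therefore
\[
u'\leq(C-2L/n)Ru+CR\leq CR(1-u)
\]
if $L$ is large. The interval on which $R\geq\lambda$ begins either at $t_0$ or at a time when $R=\lambda$. At that moment $u\leq K$, by \eqref{cyl} or by \eqref{start}. So $u\leq K$ on the whole interval. As $\lambda$ is arbitrary, \eqref{cyl} is preserved by the ODE. The maximum principle \cite{CL} shows that Ricci flow preserves $\cF_t$.

\smallskip
Step 4. In (iii) we may assume $\Rm\neq0$. Then $R\to\infty$ and $m_v/R\to0$ along the sequence. By \eqref{mixed}, all components of the limit that involve $v$ vanish. By \eqref{cyl}, the limit has $S_v/(aR)\in\cP$ for every $a\in(0,1]$. So $S_v$ is $\delta$-pinched for every $\delta<1$, and is a multiple of $I$. \epf

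The next two lemmas contain all that we need about the shape of limits.

\begin{lem}\label{line}
Let $\cO_i$ be compact Riemannian orbifolds with sectional curvature at least $-o(1)$. Let $y_i$ be the midpoint of a minimizing geodesic $\gamma_i$ whose length tends to infinity.

(a) Given $A,c>0$, for large $i$ there is no open set $W\subset B(y_i,A)$ with a point $q\in W$ such that $2d(q,\partial W)\geq\diam\partial W+c$.

(b) If $(\cO_i,y_i)$ converges smoothly to a nonflat orbifold whose curvature tensors are limit tensors, then this orbifold is a round cylinder $\Sp^{n-1}/\Gamma\times\RR$.
\end{lem}

\pf (a) Let $\gamma_i(0)=y_i$ and fix $b>A$. By Toponogov's theorem, the sum $\Sigma$ of the distances from $q$ to $\gamma_i(\pm b)$ is at most $2\sqrt{b^2+A^2}+o(1)$. Shortest paths from $q$ to these two points cross $\partial W$. Hence $2b\leq\Sigma-2d(q,\partial W)+\diam\partial W\leq\Sigma-c$, which is impossible for large $b$.

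(b) The limit has nonnegative curvature and contains a line, so it splits as $Y\times\RR$. Its singularities are isolated, so $Y$ is a manifold. By Proposition \ref{pinch}(iii) and Schur's lemma, $Y$ has constant positive curvature. \epf

\begin{lem}\label{compact}
Let $Y$ be a compact connected orbifold carrying a Ricci flow, on an open time interval, whose curvature tensors are nonzero limit tensors. Then $Y$ is standard.
\end{lem}

\pf Fix a time. Suppose first that the curvature lies everywhere in the interior of $C_{\rm PIC2}$. Run the flow to its singular time and blow up at points of maximal curvature. By Theorem \ref{B08} and Schur's lemma, the limit has constant positive curvature. It is therefore compact, and $Y$ is spherical.

Otherwise the expression
\[
R_{1313}+\lambda^2R_{1414}+\mu^2R_{2323}+\lambda^2\mu^2R_{2424}-2\lambda\mu R_{1234}
\]
vanishes on some orthonormal four-frame, for some $\lambda,\mu\in[0,1]$. By \cite[Proposition 9]{BS}, the set of such frames is invariant under parallel transport; the proof there is local and applies in orbifold charts. So we may work at a regular point. Let $H$ be the restricted holonomy group of the regular part, and, as in \cite{Si}, let $\overline{\Rm}$ be the average of $\Rm$ over $H$. It is $H$-invariant and takes values in the Lie algebra of $H$. By Cartan's construction it is the curvature tensor of a simply connected symmetric space. This space is strictly PIC, and the displayed expression vanishes on some frame in it.

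If its Ricci curvature were positive, it would be compact, hence a homotopy sphere by \cite{MM}, hence a round sphere by \cite{Wo}. This is impossible. So there is a unit vector $v$ with $\Ric(hv,hv)=0$ for all $h\in H$. By Proposition \ref{pinch}(iii) the kernel of $\Ric$ is a line, and thus $H$ preserves it. So $Y$ locally splits off a line. By (iii) and Schur's lemma it is locally a round cylinder, and $Y=(\Sp^{n-1}\times\RR)/G$.

Cut $Y$ along the image of a generic slice $\Sp^{n-1}\times\{w\}$. The translates of this slice divide the cylinder into pieces $\Sp^{n-1}\times J$ with finite stabilizers $G_J$. The components of the cut orbifold are the spherical orbifolds $\Sp^n/G_J$. \epf

\section{Surgical solutions and noncollapsing}

A \emph{$\delta$-neck of radius $h$} is an embedded copy of $\Sp^{n-1}/\Gamma\times[-100,100]$ on which $h^{-2}g$ is $\delta$-close in $C^2$ to the unit cylinder $g_{\rm cyl}$. Let $w$ be the second coordinate, and put $z=50-|w|$ on each half of the neck.

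Fix a smooth nondecreasing function $\chi$ with $\chi=0$ for $z\leq0$, $\chi>0$ for $z>0$, and $\chi=1$ for $z\geq1$. Define $\varphi$ by
\[
\varphi(0)=0,\qquad \varphi'(z)=\tanh\int_0^z\chi .
\]
Then $\varphi''=\chi(1-\varphi'^2)$, and $0\leq\varphi,\varphi'\leq z\chi$ on $[0,1]$.

On each half of the neck, let $\hat g$ equal $g$ for $z\leq1$ and $h^2g_{\rm cyl}$ for $2\leq z<\infty$, with a fixed interpolation in between. Put $g_+=e^{-2\varphi}\hat g$. For $z\geq2$ this metric has constant curvature, and adding a \emph{tip} at $z=\infty$ completes it to an orbifold metric. \emph{Surgery} replaces $\{|w|<50\}$ by the two \emph{caps} $\{0<z\leq\infty\}$. Topologically it is a cut. Each cap has axial length less than $3h$.

Put $R_0=(n-1)(n-2)$. For a small $\varepsilon=\varepsilon(n)>0$ put
\[
p=R-\varepsilon|\Ric|^2/R ,
\]
so that $R/2\leq p\leq R$. Let $p_0$ be the value of $p$ on the unit cylinder. A subscript $+$ refers to $g_+$.

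\begin{lem}\label{surgery}
Let $\varepsilon$, and then $\delta$, be sufficiently small depending on $n$. Consider a $\delta$-neck of radius $h\leq\lambda_0^{-1/2}$ with curvature in $\cF_t$, where $t\geq t_*$. Surgery keeps the curvature in $\cF_t$ and does not decrease $\min R$. In units with $h=1$, we have $R_0/2\leq R\leq R_1(n)$ on the neck and on the caps. Moreover, with $\chi_0=\chi(1/2)$,
\begin{equation}\label{gain}
\begin{array}{ll}
R_+\geq R\ \text{ and }\ p_+\geq p+\chi/2 &\text{on }\{0<z\leq1\},\\
p_+\geq p_0+\chi_0/2&\text{on }\{z\geq1/2\},\\
p\leq p_0+\chi_0/4&\text{on the neck}.
\end{array}
\end{equation}
\end{lem}

\pf Use units with $h=1$ and orthonormal frames, and let $v$ be the unit vector along $\nabla z$. On $\{0<z\leq1\}$ we have $\Rm=Z_v+O(\delta)$, and
\begin{align*}
\Rm_+&=e^{2\varphi}\big(\Rm+(\nabla^2\varphi+d\varphi\otimes d\varphi-\tfrac12|d\varphi|^2g)\owedge g\big)\\
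&=(1-\chi)\Rm+\chi\big(I+O(z+\delta)\big).
\end{align*}
Choose $z_0\in(0,1/2)$ so small that, for $z\leq z_0$ and small $\delta$, the error term is much smaller than $\varepsilon_0$. For such $z$, convexity and Proposition \ref{pinch}(ii) keep the curvature in $\cF_t$. Since $R(I)-R(Z_v)=2(n-1)$, we also get $R_+\geq R+\chi$.

On $\{z\geq z_0\}$ we have
\[
\Rm_+=k\big((1-\chi)Z_v+\chi I\big)+O(\delta),\qquad k=e^{2\varphi}(1-\varphi'^2).
\]
Here $1\leq k\leq e^2$, because $k'=2\varphi'(1-\chi)k$. Take $\delta$ much smaller than $\varepsilon_0\chi(z_0)$. Then the error can be absorbed into the term $\chi I$, and (ii) applies again. Also $R_+$ exceeds the maximum of $R$ on the neck by at least $\chi$.

Finally, $|\Ric|^2/R$ is bounded on the caps, and it changes by at most $C\chi$ on $\{z\leq1\}$. So \eqref{gain} holds for small $\varepsilon$ and $\delta$. \epf

\begin{lem}[cf.\ {\cite[\S\S10--11]{H82}}]\label{super}
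If $\varepsilon(n)$ is small, there is $\sigma\in(0,1]$ such that $\heat p^{1+\sigma}\geq p^{2+\sigma}/n$ along every Ricci flow with curvature in $\cF_t$.
\end{lem}

\pf Let $T=\nabla\Ric-R^{-1}\nabla R\otimes\Ric$. The evolution equations for $R$ and $\Ric$ give
\[
\heat p\geq 2|\Ric|^2-C(n)\varepsilon R^2+2\varepsilon|T|^2/R\geq R^2/n+2\varepsilon|T|^2/R .
\]
The contracted Bianchi identity gives $\sum_iT_{iij}=(\frac12g_{ij}-\Ric_{ij}/R)\nabla_iR$, summed over $i$. For a unit vector $v$, the number $R-2\Ric(v,v)$ is the scalar curvature of $S_v$, which is at least $2\theta R$ by \eqref{pin}. Hence $|\nabla R|\leq C|T|$, and so $|\nabla p|\leq C|T|$. Now
\[
\heat p^{1+\sigma}=(1+\sigma)p^\sigma\big(\heat p-\sigma|\nabla p|^2/p\big),
\]
and it suffices to take $\sigma$ small. \epf

We now fix $\varepsilon$, $\sigma$ and $\delta\leq10^{-3}$. A \emph{surgical solution of radius $h$} is a finite sequence of Ricci flows on compact connected orbifolds $\cO_k$, $t\in[t_k,t_{k+1}]$. It starts from $(M,g_0)$ at $t_0=0$, and the surgery times satisfy $t_*\leq t_1<t_2<\cdots$. The initial slice of $\cO_{k+1}$ is a component of the result of surgery on a finite disjoint family of $\delta$-necks of radius $h$ in the final slice of $\cO_k$. The last time interval may be a single point. Points outside the caps are identified with points before the surgery.

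We always take $h\leq\lambda_0^{-1/2}$. By Lemma \ref{surgery} and the maximum principle, $R\geq n/(n-2t)$. So all times are less than $n/2$, and the curvature lies in $\cF_t$.

\begin{prop}\label{noncollapse}
There are $\kappa,h_0>0$, depending only on $(M,g_0)$, with the following property. In any surgical solution of radius $h\leq h_0$, a ball $B(x,r)$ with $r\leq h$ on which $R\leq R_0r^{-2}$ has volume at least $\kappa r^n$.
\end{prop}

\pf Put
\[
X=(h^2p)^{1+\sigma},\qquad b=1-(1+X)^{-1/2},\qquad \ell=1+\tau/h^2 .
\]
Let $\Lambda$ be a large constant. For $\tau>0$ and $\int u^2=1$ define
\[
\cW(u)=\int\Big(\tau(4|\nabla u|^2+Ru^2)-u^2\log u^2+\Lambda\ell b\,u^2\Big)dV-\frac n2\log\tau ,
\]
and let $\mu(t,\tau)=\inf_u\cW(u)$. For $\Lambda=0$ this is Perelman's entropy, up to an additive constant. The constants $C,c,C_1,c_1$ below do not depend on $\Lambda$ or $h$.

\smallskip
Step 1: smooth intervals. Let $\partial_t\tau=-1$. Since $b$ is an increasing concave function of $X$, Lemma \ref{super} gives
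\[
h^2\heat(\ell b)\geq c\,\ell X^{1+\frac1{1+\sigma}}(1+X)^{-3/2}-\min\{X,1\}\geq-C\ell^{-1-\sigma}.
\]
For the last inequality, the middle expression can be negative only if $X\leq C\ell^{-1-\sigma}$ when $X\leq1$, and only if $\ell\leq C$ when $X\geq1$. Let $u^2$ solve the conjugate heat equation. Perelman's monotonicity formula \cite[\S3]{P1} then gives $\frac d{dt}\cW\geq-C\Lambda h^{-2}\ell^{-1-\sigma}$. The integral of the right side over $0<\tau<\infty$ is a constant $-C_1\Lambda$. So $\mu$ loses at most $C_1\Lambda$ on all the smooth intervals together.

\smallskip
Step 2: surgery times. By \eqref{gain} there are constants $b_0,c_1>0$ such that $b\leq b_0$ on each neck, $b_+\geq b_0+3c_1$ on $\{z\geq1/2\}$, and $b_+\geq b+c_1\chi$ on $\{0<z\leq1\}$. Let $N$ be the largest order of the groups $\Gamma$ of the necks being cut. We claim that, for large $\Lambda$, the values of $\mu$ before and after surgery satisfy
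\begin{equation}\label{jump}
\mu_+(\tau)\geq\min\{\mu_-(\tau),\ \Lambda\ell(b_0+2c_1)-\log N\}.
\end{equation}

Choose cutoff functions of $z$ with $\zeta_1^2+\zeta_2^2=1$, such that $\zeta_2=0$ outside $\{z>1/2\}$ and $\zeta_1=0$ on $\{z\geq1\}$. Given $u$ after surgery, write $\zeta_ju=\sqrt{\alpha_j}\,u_j$ with $\int u_j^2=1$. Then $\alpha_1+\alpha_2=1$, and Jensen's inequality gives $\int u^2\zeta_j^2\log\zeta_j^2\geq\alpha_j\log\alpha_j$. Expanding $\int|\nabla(\zeta_ju)|^2$ and $\int(\zeta_ju)^2\log(\zeta_ju)^2$, we obtain
\begin{equation}\label{split}
\cW_+(u)\geq\sum_{j=1}^2\alpha_j\Big(\cW_+(u_j)-C\ell\int_{\{1/2\leq z\leq1\}}u_j^2\,dV_+\Big).
\end{equation}

On the support of $u_1$ we have $g_+=e^{-2\varphi}g$. So $\bar u=e^{-n\varphi/2}u_1$, extended by zero, is a function of unit norm on the orbifold before surgery. It satisfies
\begin{gather*}
\int|\nabla u_1|_+^2\,dV_+\geq\int\big|\nabla\bar u+\tfrac n2\bar u\nabla\varphi\big|^2dV\geq\int\big(|\nabla\bar u|^2-\tfrac n2\bar u^2\Delta\varphi\big)dV,\\
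\int u_1^2\log u_1^2\,dV_+=\int\bar u^2(\log\bar u^2+n\varphi)\,dV .
\end{gather*}
On $\{z\leq1\}$ we have $\varphi+h^2|\Delta\varphi|\leq C\chi$ and $R_+\geq R$. Thus the first bracket in \eqref{split} is at least
\[
\cW_-(\bar u)+(c_1\Lambda-C)\,\ell\int\chi\bar u^2\,dV\geq\mu_-(\tau).
\]

The function $u_2$ is supported in the caps, and after scaling each cap is uniformly bi-Lipschitz to $D^n/\Gamma$. The Euclidean Sobolev inequality and Jensen's inequality give
\[
\int u_2^2\log u_2^2\leq\frac n2\log\Big(C\int|\nabla u_2|^2\Big)+\log N\leq4\tau\int|\nabla u_2|^2-\frac n2\log\tau+C+\log N .
\]
So the second bracket is at least $\Lambda\ell(b_0+3c_1)-C\ell-\log N$. This proves \eqref{jump}.

\smallskip
Step 3: the order of $\Gamma$. Let $-A_0$ be a lower bound for Perelman's entropy of $g_0$ for $0<\tau\leq n$. Going back in time increases $\ell$. So Steps 1 and 2 give, for $\tau\leq n/2$,
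\begin{equation}\label{lower}
\mu(t,\tau)\geq\min\{-A_0,\ \Lambda\ell(b_0+2c_1)-\log N\}-C_1\Lambda ,
\end{equation}
where $N$ is now the largest order used in the earlier surgeries, or $1$ if there are none.

Suppose the slice at time $t$ contains a $\delta$-neck of radius $h$ with group $\Gamma$. Test $\mu$ with a normalized bump function of $w$. For $\tau\geq h^2$ and large $\Lambda$ this gives
\[
\mu(t,\tau)\leq\Lambda\ell b_0+C\ell-\log|\Gamma|\leq\Lambda\ell(b_0+c_1)-\log|\Gamma| .
\]
Fix $\Lambda$. Take $\ell=\max\{2,C_1/c_1\}$, and choose $h_0$ so that the corresponding $\tau$ is at most $n/2$. Comparing with \eqref{lower}, we find
\[
\log|\Gamma|\leq\max\{A_0+C_1\Lambda+\Lambda\ell(b_0+c_1),\ \log N\}.
\]
By induction on the surgeries, $N$ is bounded in terms of $(M,g_0)$.

Now \eqref{lower} bounds $\mu$ from below. For $\tau\leq h^2$ the weight $\Lambda\ell b$ is at most $2\Lambda$, so Perelman's entropy is uniformly bounded below for such $\tau$. The volume bound follows by testing with cutoff functions, as in \cite[Theorem 13.3]{KL08}. \epf

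\section{Existence of necks}

From now on we rescale space and time so that $h=1$. Membership in $\cF_t$ still refers to the original scale. We take $h\leq h_0$ so small that $R\leq R_1$ up to the time corresponding to $t_*$, and that this time exceeds $1$. If $R\leq D$, then by \eqref{pin} the sectional curvatures are at least $-2h^2f(Dh^{-2})$. For fixed $D$ this bound tends to $0$ with $h$.

Let $x$ be a point of the final slice, at time $t$. Let $s(x)$ be the last surgery time $s\leq t$ at which, just after the surgery, $B_s(x,10)$ meets one of the new caps. Put $s(x)=0$ if there is no such time. The flow is smooth on the balls $B_s(x,10)$ for $s(x)\leq s\leq t$, and $R\leq R_1$ on this ball at time $s(x)$.

We use the distance estimate \cite[Theorem 17.2]{H95}: if $\Ric\leq K$ along the shortest paths between two points, their distance decreases at a rate at most $C\sqrt K$.

\begin{lem}[cf.\ {\cite[11.6]{P1}}]\label{bound}
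For each $\nu>0$ there are $C,c>0$, independent of $h$, with the following property. If a surgical solution has $\Ric\geq-1$ and $\vol B_t(x,1)\geq\nu$, then $R(x,s)\leq C$ for $\max\{s(x),t-c\}\leq s\leq t$.
\end{lem}

\pf Step 1. Let $\max\{s(x),t-1\}\leq s_1<t$, and assume that $\vol B_s(x,1)\geq\nu'$ for $s\in[s_1,t]$. Put
\[
\omega(y,s)=\begin{cases}8-d_s(x,y)&\text{if }s_1=s(x),\\ \min\{8-d_s(x,y),\sqrt{s-s_1}\}&\text{otherwise.}\end{cases}
\]
We claim that $R\omega^2\leq C(\nu')$ where $\omega\geq0$.

Suppose instead that, along a sequence of solutions, the maximum $N$ of $R\omega^2$ tends to infinity. Let it be attained at $(y,s^*)$, with $R=Q$ and $\omega=\omega^*$ there. Then $Q\to\infty$. We have $\omega\geq\omega^*/2$, and hence $R\leq4Q$, on the set where
\[
d_s(x,\cdot)\leq d_{s^*}(x,y)+\omega^*/2,\qquad\max\{s_1,s^*-\omega^{*2}/2\}\leq s\leq s^* .
\]
By the distance estimate, the points of $B_{s^*}(y,\omega^*/4)$ stay in this set for a backward time $c\sqrt N/Q$, or until $s_1$. Rescale by $Q$, and shift $s^*$ to $0$. We obtain flows with $R\leq4$ and $R(y,0)=1$, on balls whose radii tend to infinity.

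Suppose that $\tau=Q(s^*-s_1)$ stays bounded along a subsequence. Then $s_1=s(x)$, and $R\leq R_1/Q$ at the rescaled time $-\tau$. We have $\heat R\leq CR$. By \cite[Lemma 8.3(a)]{P1}, $\heat d_s(y,\cdot)\geq-C$ in the barrier sense where $d_s(y,\cdot)\geq1$. Let $\xi$ be a nondecreasing cutoff function with $\xi=0$ on $[0,1/2]$ and $\xi(1)=1$. For any fixed large $\rho$, the maximum principle on the balls $B_s(y,\rho)$ gives
\[
e^{-C(s+\tau)}R\leq R_1/Q+4\,\xi\big(d_s(y,\cdot)/\rho\big)+C(s+\tau)/\rho .
\]
This contradicts $R(y,0)=1$.

So $\tau\to\infty$. Before rescaling, Bishop--Gromov comparison gives $\vol B_{s^*}(y,r)\geq c\nu'r^n$ for $r\leq1$. Hence a subsequence converges to a complete nonflat ancient orbifold flow. It has bounded curvature in $C_{\rm PIC2}$, and Euclidean volume growth at time $0$. By Rauch comparison for the normal exponential map, a soul of dimension $k$ forces the volume growth to be $O(r^{n-k})$. So the soul is a point, and the limit is diffeomorphic to $\RR^n/\Gamma$ by \cite[Proposition 3.13]{KL}. Lift the flow to $\RR^n$. By \cite[Lemma 4.2]{BCW}, a complete nonflat ancient flow on a manifold, with bounded curvature in $C_{\rm PIC1}$, has zero asymptotic volume ratio. This contradiction proves the claim.

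\smallskip
Step 2. We may assume $s(x)<t$. By Bishop--Gromov, $\vol B_t(x,1/2)\geq2\nu'$ for some $\nu'=\nu'(\nu)>0$. Let $s_1\geq\max\{s(x),t-2c\}$ be the smallest time such that $\vol B_s(x,1)\geq\nu'$ on $[s_1,t]$. Step 1 gives $R\leq C/(s-s_1)$ on $B_s(x,4)$. If $c$ is small, the distance estimate then gives $B_t(x,1/2)\subset B_s(x,1)$ for $s\in(s_1,t]$. Volumes increase backward in time, since $R>0$. So $\vol B_s(x,1)\geq2\nu'$ on this interval, and by continuity $s_1=\max\{s(x),t-2c\}$. The lemma now follows from Step 1. \epf

Given $a>0$, call a neck at time $t$ \emph{admissible} if it contains no point of a cap made during $[t-a,t)$. On the final slice define the curvature scale
\[
r(x)=\sup\{r:\ R\leq R_0r^{-2}\text{ on }B_t(x,r)\}.
\]
This function is $1$-Lipschitz, and $R=R_0r(x)^{-2}$ somewhere on the closed ball of radius $r(x)$ about $x$.

\begin{prop}\label{neck}
There are $a>0$ and $D\geq2R_1$ such that the following holds for all small $h$. Consider a surgical solution with $R\leq D$ in which only admissible necks are cut. Suppose its final slice, at time $t$, contains points $x_\pm$ with $R(x_+)\geq D/2$ and $r(x_-)\geq D$. Then there is a point $y$ such that $B_t(y,110)$ contains a $\delta$-neck of radius $1$, and $B_t(y,200)$ contains no point of a cap made during $[t-a,t]$.
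\end{prop}

\pf We first choose $a$. Suppose that $\Ric\geq-1$ and $r(y)=1$. By Proposition \ref{noncollapse} and Bishop--Gromov, unit balls centered in $B_t(y,A+21)$ have volume at least $\nu(A)>0$. Lemma \ref{bound} gives constants $C(A)$ and $a(A)<10^{-3}$ such that
\begin{equation}\label{CA}
R(x,s)\leq C(A)\quad\text{for }x\in B_t(y,A+21),\ \ \max\{s(x),t-a(A)\}\leq s\leq t .
\end{equation}
We take $a(A)$ nonincreasing, and so small that under this bound lengths change by less than one percent in time $a(A)$. These constants do not depend on $D$, on $h$, or on which necks are cut. Put $a=a(200)$.

If the proposition fails, there are counterexamples with $D_i\to\infty$ and with $h_i$ so small that the sectional curvatures are at least $-o(1)$. We omit the index $i$. Since $r(x_+)<1$, a minimizing geodesic from $x_+$ to $x_-$ contains a point $y$ with $r(y)=1$. We have $d_t(y,x_-)\geq D-1\to\infty$, and $d_t(y,x_+)\to\infty$ by \eqref{CA}. So Lemma \ref{line} applies at $y$.

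\medskip
\noindent{\bf Claim}. For each $A\geq200$ and all large $i$, every $x\in B_t(y,A)$ has $s(x)<t-a(A)$.

\medskip
Suppose that $s=s(x)\geq t-a(A)$. Then $s>0$, and at time $s$ the point $x$ lies in the region $W=\{z>-12\}$ around a new cap, with tip $q$. The intrinsic diameter of $W$ is less than $19$. Since $\Ric\geq-1$, it stays below $20$ up to time $t$, as long as $W$ is not cut.

No later surgery removes a point within distance $10$ of $W$. Indeed, at the first one that did, $q$ would be within distance $30$ of the part $\{|w|\leq50\}$ of the neck being cut. So $q$ would lie in that neck, contrary to admissibility.

Hence $W$ survives until time $t$, it lies in $B_t(y,A+21)$, and $s(x')\leq s$ for all $x'\in W$. By \eqref{CA}, lengths in $W$ change by less than one percent on $[s,t]$. So at time $t$ we have $d(q,\partial W)\geq11$ and $\diam\partial W\leq4$. This contradicts Lemma \ref{line}(a) and proves the Claim.

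\medskip
By the Claim, the flow is smooth on $B_t(y,A)\times[t-a(A),t]$, with $R\leq C(A)$. By Shi's estimates, a subsequence of the final slices, based at $y$, converges smoothly to a complete orbifold. Its curvature tensors are limit tensors, and $R=R_0$ at some point because $r(y)=1$. By Lemma \ref{line}(b) it is a cylinder $\Sp^{n-1}/\Gamma\times\RR$ of radius $1$. Together with the Claim for $A=200$, this gives the conclusion for large $i$, a contradiction. \epf

It remains to deal with components that have no region of low curvature.

\begin{prop}\label{thin}
Given $D,\eta>0$, the following holds for all small $h$. Let $\cO$ be a compact connected Riemannian orbifold with $R\leq D$, whose curvature lies, at the original scale, in $\cF_t$ for some $t\in[t_*,n/2]$. Suppose that its unit balls have volume at least $\eta$. Suppose also that each point is within distance $D$ of a point $x'$ with $R\geq\eta$ on $B(x',\eta)$. Then $\cO$ is standard.
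\end{prop}

\pf Suppose there are nonstandard examples $\cO_i$ with $h_i\to0$. The constants in this proof depend on $D$ and $\eta$. Run Ricci flow for a short time $2\tau$, on which the curvature stays bounded. Since $R$ is a supersolution of the heat equation, comparison with a cutoff function of $d_s(x',\cdot)$, minus $Cs$, gives $R(x',\tau)\geq\eta/2$ if $\tau$ is small. It follows that $R\geq c$ everywhere at time $2\tau$. Otherwise a pointed limit flow would have $R=0$ at a point of its final slice and $R>0$ at some earlier point, against the strong maximum principle. So we may assume that $c\leq R\leq C$ on $\cO_i$, with bounds on all derivatives of the curvature.

Perform surgery on a maximal disjoint family of $\delta$-necks of arbitrary radii. These radii lie between two positive constants, so the family is finite and Lemma \ref{surgery} applies. Let $Y_i$ be a nonstandard component of the result. It satisfies the pinching conditions and $c\leq R\leq C$, and its unit balls have volume at least $c$.

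We claim that the diameters of the $Y_i$ are bounded. If not, pass to a subsequence and let $y_i$ be the midpoint of a longest minimizing geodesic. Lemma \ref{line}(a), applied to the regions $\{z>-12\}$, shows that the distance from $y_i$ to the caps tends to infinity. So larger and larger balls about $y_i$ lie in $\cO_i$ and miss the necks of the family. By Lemma \ref{line}(b) they subconverge to a round cylinder. This gives a $\delta$-neck disjoint from the family, contrary to maximality.

Now run Ricci flow on $Y_i$ for a short time. For positive times a subsequence converges to a flow on a compact orbifold $Y$, whose curvature tensors are nonzero limit tensors. By Lemma \ref{compact}, $Y$ is standard. But $Y_i$ is diffeomorphic to $Y$ for large $i$, a contradiction. \epf

\section{Proof of Theorem \ref{main}}

\begin{lem}[cf.\ \cite{CTZ,Hu23}]\label{top}
A standard connected manifold is a connected sum as in Theorem \ref{main}.
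\end{lem}

\pf A cut is undone by removing two disjoint embedded discs $\iota_1,\iota_2:D^n/\Gamma\to\cO$ and gluing the boundaries by $\iota_2\iota_1^{-1}$. An ambient isotopy of the discs does not change the result.

Each disc can be shrunk, and can be moved if its center is a regular point. In normal coordinates at its center, a small disc lifts to a map $\tilde\iota$ which is equivariant for some isomorphism of the local groups. The maps $s^{-1}\tilde\iota(s\,\cdot)$ deform $\tilde\iota$ to its derivative $A$ at the origin. The maps $A(A^TA)^{-s/2}$, multiplied by small constants, deform $A$ to a multiple of an orthogonal map. All these maps are equivariant for the same isomorphism, since $A^TA$ commutes with $\Gamma$. By isotopy extension and induction on the number of cuts, the manifold is obtained from finitely many spherical orbifolds $\Sp^n/G$ by removing disjoint small round balls and gluing the boundaries in pairs by homotheties. Every singular point is the center of a removed ball.

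If $\Sp^n/G$ has a singular point, then by Lemma \ref{axis} the group $G$ preserves a pair of poles and acts freely away from them. Removing the balls about the singular points leaves $(\Sp^{n-1}\times[-1,1])/G$, to which we give the unit product metric. The gluing maps between these pieces are then isometries. So performing first the gluings at singular points produces closed manifolds locally isometric to the round cylinder, and these are quotients of it. The other $\Sp^n/G$ are spherical space forms.

The remaining gluings are ordinary connected sums. A gluing of a connected manifold to itself adds a summand which is the mapping torus of an isometry of $\Sp^{n-1}$, and this too is a quotient of the cylinder. \epf

\noindent{\bf Proof of Theorem \ref{main}}.\ \ By Lemma \ref{top} it suffices to show that $M$ is standard. Suppose it is not. Take $a$ and $D$ from Proposition \ref{neck}, and then take $h$ small. We construct a surgical solution in which every orbifold is nonstandard and every smooth stage starts with $R\leq D/2$. This holds for the first stage.

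Run the current stage until $\max R=D$. This happens at a finite time $t$, because $R$ is positive and controls $|\Rm|$. It takes time at least $c/D$, because $\heat R\leq CR^2$. Hence $|\nabla R|\leq C(D)$ at time $t$, by Shi's estimates. Perform surgery on a maximal disjoint family of admissible $\delta$-necks of radius $1$, and keep a nonstandard component $\cO$. We claim that $R\leq D/2$ on $\cO$.

Suppose not. If some point of $\cO$ has $r\geq D$, Proposition \ref{neck} gives an admissible $\delta$-neck at distance at least $90$ from the new caps. What remains of the necks just cut lies within distance $52$ of those caps. So the new neck is disjoint from the family, contrary to maximality.

Thus $r<D$ on $\cO$, and each point is within distance $D$ of a point $x'$ with $R(x')\geq R_0D^{-2}$. If $x'$ is within distance $1$ of a new cap, then $R\geq R_0/2$ on $B(x',1)$. Otherwise $|\nabla R|\leq C(D)$ on that ball. In both cases $R\geq\eta$ on $B(x',\eta)$, with $\eta>0$ independent of $h$. After decreasing $\eta$, Proposition \ref{noncollapse} shows that unit balls have volume at least $\eta$. By Proposition \ref{thin}, $\cO$ is standard, a contradiction. This proves the claim.

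The construction therefore continues indefinitely. At the original scale each stage lasts at least $ch^2/D$, while the total time is less than $n/2$. This is impossible, so $M$ is standard. \epf

\appendix
\section{Appendix: spherical orbifolds with isolated singularities}

The orbifold $\Sp^n/G$ has isolated singularities exactly when each $g\neq1$ in $G$ fixes at most a line in $\RR^{n+1}$. Call such a line an \emph{axis}. The following fact is contained in \cite{CTZ} for even $n$ and in \cite{Hu19} for odd $n$. We include a proof.

\begin{lem}\label{axis}
If $n\geq3$ and $\Sp^n/G$ has isolated singularities, then $G$ has at most one axis.
\end{lem}

\pf For an axis $E$, let $G_E$ be its pointwise stabilizer. An involution in $G_E$ is $-1$ on $E^\perp$. The product of two such involutions with different axes would be a nontrivial element fixing a subspace of dimension $n-1\geq2$. So at most one $G_E$ has even order.

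Suppose that one does. Then $E$ is $G$-invariant. An element $g\neq1$ fixing another axis $E'$ would act on $E$ by $-1$, and so would have even order. Then $G_{E'}$ would have even order, a contradiction.

Suppose now that there is an axis and that every $G_E$ has odd order. A nontrivial element of $G_E$ has no real eigenvalue on $E^\perp$, so $n$ is even. Hence every nontrivial element of $G^+=G\cap SO(n+1)$ has an axis, and $G^+\setminus\{1\}$ is the disjoint union of the sets $G_E\setminus\{1\}$. All elements of $G^+$ have odd order, so the orbit of $E$ under $G^+$ has $|G^+|/|G_E|$ elements. Counting gives
\[
1-\frac1{|G^+|}=\sum_{\text{orbits}}\Big(1-\frac1{|G_E|}\Big).
\]
Each term on the right is at least $2/3$. So there is only one orbit, and $G_E=G^+$. Thus $E$ is the only axis. \epf

\end{document}
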